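\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=410pt,heightrounded]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\pie}{\widehat{\pi}_1}

\title{Holonomy and fundamental groups of minimal models in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the \'etale fundamental group of the smooth locus is constant in a family of klt varieties which are smooth in codimension two. If the fibers have numerically trivial canonical class, then the holonomy group is constant as well, and the singular Beauville--Bogomolov decomposition deforms. The family need not be locally trivial. As a consequence, in a smooth projective family with good minimal models, the Beauville--Bogomolov type of the general Iitaka fiber is a deformation invariant.
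\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a complex projective klt variety of dimension $n$. We call $Y$ \emph{$K$-trivial} if $K_Y\equiv 0$. In this case each ample class contains a singular Ricci-flat metric, which is smooth on $Y^{\reg}$ [EGZ09]. We denote by
\[\Hol(Y)\subset \GL_n(\mathbb{C})\]
the Zariski closure of its holonomy group. The conjugacy class of this subgroup does not depend on the metric.

By the decomposition theorem ([Dru18], [GGK19], [HP19]), $Y$ has a quasi-\'etale cover $A\times Z_1\times\dots\times Z_r$, where $A$ is an abelian variety and each $Z_i$ is irreducible Calabi--Yau or irreducible symplectic. The identity component $\Hol(Y)^\circ$ records the dimension of $A$, called the augmented irregularity, and the dimensions and kinds of the $Z_i$. We refer to these data as the \emph{Beauville--Bogomolov type} of $Y$.

It is natural to ask whether these invariants are constant in families. For manifolds with $K\equiv 0$ the cover is \'etale, and it deforms for topological reasons. For singular varieties it is a cover of $Y^{\reg}$, whose topology can change from one fiber to another. Bakker, Guenancia and Lehn [BGL22] showed that the augmented irregularity, and the property of being irreducible Calabi--Yau or symplectic, are preserved by \emph{locally trivial} deformations. Druel and Guenancia [DG18] treated degenerations whose general fiber is \emph{smooth} and whose special fiber is smooth in codimension two. Filipazzi and Xu [FX26] obtained a simultaneous decomposition after \emph{stratifying} the base.

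In this paper we remove these three restrictions. A \emph{klt family} is a flat projective morphism $f:Y\to T$ to a smooth connected variety, with connected klt fibers, such that $K_{Y/T}$ is $\mathbb{Q}$-Cartier. We write $\pie$ for the \'etale fundamental group.

\begin{thm}\label{A}
Let $f:Y\to T$ be a klt family whose fibers are smooth in codimension two. Then the isomorphism class of $\pie(Y_t^{\reg})$ is independent of $t\in T$.
\end{thm}

When the fibers are $K$-trivial we can say more.

\begin{thm}\label{B}
Let $f:Y\to T$ be a klt family whose fibers are $K$-trivial and smooth in codimension two.
\begin{itemize}
\item[(1)] The conjugacy class of $\Hol(Y_t)\subset\GL_n(\mathbb{C})$ is independent of $t\in T$. In particular, so are the Beauville--Bogomolov type and the dimensions of all spaces of holomorphic tensors on $Y_t^{\reg}$.
\item[(2)] Suppose $T$ is a curve. \'Etale locally on $T$, there is a finite morphism
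\[A\times_T Z_1\times_T\dots\times_T Z_r\longrightarrow Y,\]
quasi-\'etale on every fiber, where $A$ is an abelian scheme and $Z_i\to T$ is a klt family whose fibers are $K$-trivial with holonomy group $\SL_{n_i}$ or $\Sp_{n_i}$, $n_i=\dim Z_i/T$.
\end{itemize}
\end{thm}

The condition in codimension two cannot be dropped from either theorem. A Kummer quartic surface has holonomy group $\{\pm1\}$ and its smooth locus has infinite \'etale fundamental group, yet it deforms to a smooth K3 surface. Without the condition we still obtain an upper bound: if $Y_0$ has canonical singularities, then the holonomy groups of nearby fibers are contained in that of a terminalization of $Y_0$ (Proposition \ref{upper}).

Our main motivation comes from smooth families. Suppose a smooth projective variety $X$ has a good minimal model $Y$. Let $F$ be a general fiber of the Iitaka fibration of $Y$, so that $F=Y$ if $\kappa(X)=0$. Then
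\[\pi^{\min}(X):=\pie(Y^{\reg})\qquad\text{and}\qquad H^{\min}(X):=\Hol(F)\]
are birational invariants of $X$. The minimal models of the fibers of a smooth family are usually singular, and a priori they do not form a locally trivial family. The theorems above apply to them nevertheless.

\begin{thm}\label{C}
Let $X\to T$ be a smooth projective morphism with connected fibers over a smooth connected variety. Suppose that one fiber has a good minimal model. Then $\pi^{\min}(X_t)$ and $H^{\min}(X_t)$ are independent of $t\in T$. In particular, the Beauville--Bogomolov type of the general Iitaka fiber is a deformation invariant.
\end{thm}

Good minimal models exist for non-uniruled varieties of dimension at most three and for varieties of general type. A proof of log abundance in every dimension has recently been announced in [OAI26]; we do not use it. We also make no claim about the topological fundamental group of the smooth locus.

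The proofs go as follows. Since klt singularities are Cohen--Macaulay, a depth argument due to Schlessinger [Sch71] extends a cover of one fiber to the family, provided it is \'etale in codimension two. In the other direction, covers of the generic fiber specialize by inversion of adjunction, as in [DG18]. This gives Theorem \ref{A}. For Theorem \ref{B} we extend a cover on which the holonomy group is the stabilizer of the holomorphic forms. These forms extend by Hodge theory; forms are also used to transport the decomposition in [BGL22]. Together with the inverse of the volume form, their values at a point have a closed $\GL_n$-orbit. Luna's slice theorem then bounds the holonomy of nearby fibers from above, and semicontinuity forces equality. No control of the topology of the singularities is needed.

Section 2 contains the preliminaries. We treat fundamental groups in Section 3 and holonomy groups in Section 4.

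\section{Preliminaries}

We work over $\mathbb{C}$, and points of $T$ are closed points unless stated otherwise. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. By purity it is then \'etale over the smooth locus. A quasi-\'etale cover of a klt variety is klt, hence has rational singularities and is Cohen--Macaulay [KM98, 5.20, 5.22].

\subsection{Minimal models.} A \emph{minimal model} of $X$ is a terminal projective variety $Y$ birational to $X$ with $K_Y$ nef. It is \emph{good} if $K_Y$ is semiample. Terminal varieties are smooth in codimension two, and two minimal models of $X$ are isomorphic in codimension one [KM98, 5.18, 3.52]. Their smooth loci therefore have the same \'etale fundamental group and the same holomorphic tensors.

The next lemma is well known (cf.\ [KM92, Section 12], [dFH11]). We include the proof since we need it for every fiber.

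\begin{lem}\label{mmp}
Let $X\to T$ be a smooth projective morphism with connected fibers over a smooth curve, and suppose one fiber has a good minimal model. Then there is a klt family $Y\to T$, with $K_Y$ semiample over $T$, such that $Y_t$ is a good minimal model of $X_t$ for every $t\in T$.
\end{lem}

\begin{proof}
By [HMX18, Theorem 1.2], $X$ has a good minimal model over $T$. Hence a $K_X$-MMP over $T$ with scaling of an ample divisor terminates with a model $Y$ on which $K_Y$ is semiample over $T$ [HX13, Corollary 2.9]. We show by induction that the fibers remain terminal.

Let $X_1\to W\leftarrow X_2$ be a step of this MMP, with $X_2=W$ in the divisorial case. Let $N\subset W$ be the image of the exceptional locus and let $S_i\subset X_i$ be the fiber over $t$. Assume that $S_1$ is terminal. It is numerically trivial over $W$, so it is not contracted. By inversion of adjunction $(X_1,S_1)$ is plt near $S_1$. So $(X_2,S_2)$ is plt near $S_2$, and $S_2$ is normal [KM98, 5.50, 5.51]. As $S_i$ is a normal Cartier fiber, $K_{S_i}=K_{X_i}|_{S_i}$.

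On a common resolution $p:\widetilde{X}\to X_1$, $q:\widetilde{X}\to X_2$, write $p^*K_{X_1}=q^*K_{X_2}+D$. The divisor $D$ is effective and exceptional over $W$, and $-D$ is nef over $W$. It is not numerically trivial on any fiber over $N$, so its support contains the preimage of $N$ [KM98, 3.39]. Restrict the equality to the strict transform of $S_1$. For a divisor $E$ over $S_1$ whose center maps into $N$, we get the inequality of discrepancies
\[a(E,S_2)>a(E,S_1)\geq 0.\]
Away from $N$ the two fibers are isomorphic. Hence $S_2$ is terminal.
\end{proof}

\subsection{The holonomy group.} Let $Y$ be $K$-trivial, let $y\in Y^{\reg}$ and $V=T_yY$. By a \emph{tensor} on $Y$ we mean a section of $T^{\otimes a}\otimes\Omega^{\otimes b}$ over $Y^{\reg}$, and by a \emph{form} a section of $\Omega^p$ over $Y^{\reg}$. We use the following results.

\begin{thm}\label{ggk}([GGK19, Theorems A, B and Section 5].)
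\begin{itemize}
\item[(a)] Every tensor on $Y$ is parallel. Evaluation at $y$ identifies tensors on $Y$ with $\Hol(Y)$-invariant tensors on $V$.
\item[(b)] There is a decomposition $V=V_0\oplus\bigoplus_{i\in I}V_i\oplus\bigoplus_{j\in J}V_j$ such that
\[\Hol(Y)^\circ=\{1\}\times\prod_{i\in I}\SL(V_i)\times\prod_{j\in J}\Sp(V_j).\]
\item[(c)] There is a quasi-\'etale cover $Z\to Y$ with $\Hol(Z)=\Hol(Y)^\circ$.
\end{itemize}
\end{thm}

By uniqueness, the Ricci-flat metric pulls back to the Ricci-flat metric under a quasi-\'etale cover. So we may take the cover in (c) to be Galois.

The group $\Hol(Y)$ is reductive, being the Zariski closure of a group of unitary matrices. A reductive subgroup of $\GL(V)$ is the pointwise stabilizer of its invariant tensors [Del82, Proposition 3.1]. By (a), $\Hol(Y)$ is thus determined by the tensors on $Y$. In particular it is the same for birational terminal $K$-trivial varieties.

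\begin{lem}\label{orbit}
Let $H=\Hol(Y)^\circ$. Let $w$ be the tuple consisting of a basis of $(\bigwedge^\bullet V^*)^H$ and a nonzero element $\theta\in\bigwedge^nV$. Then the stabilizer of $w$ in $\GL(V)$ is $H$, and the orbit of $w$ is closed.
\end{lem}

\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_q$ of $V_0^*$, volume forms $\omega_i$ on $V_i$, and $H$-invariant symplectic forms $\sigma_j$ on $V_j$. Put $w'=(\alpha_k,\omega_i,\sigma_j,\theta)$. An element fixing $w'$ is the identity on $V_0^*$, and it preserves $V_i^*$ and $V_j^*$, which are the supports of $\omega_i$ and $\sigma_j$. So it lies in $H$. Hence both $w'$ and $w$ have stabilizer $H$.

The following conditions are closed and hold on the orbit of $w'$: each $\omega_i$ is decomposable, each $\sigma_j$ has rank at most $\dim V_j$, and
\[\Big\langle\theta,\ \bigwedge_k\alpha_k\wedge\bigwedge_i\omega_i\wedge\bigwedge_j\sigma_j^{\dim V_j/2}\Big\rangle=c,\]
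where $c\neq0$ is the value at $w'$. For any tuple satisfying them, the supports of the forms have the same dimensions as for $w'$ and their sum is all of $V^*$. Some element of $\GL(V)$ therefore carries its forms to those of $w'$, and the last condition then determines $\theta$. So the orbit of $w'$ is closed.

Finally, suppose $g_mw$ converges. The entries of $w'$ are linear combinations of those of $w$, so $g_mw'$ converges. Thus $g_mH$ converges in $\GL(V)/H$, and the limit of $g_mw$ lies in the orbit of $w$.
\end{proof}

We will combine this with a consequence of the slice theorem.

\begin{thm}\label{luna}([Lun73].)
Let a reductive group $G$ act on an affine variety, and let $x$ be a point with closed orbit. For all $x'$ in a Zariski neighbourhood of $x$, the stabilizer $G_{x'}$ is conjugate to a subgroup of $G_x$.
\end{thm}

\subsection{Tensors in families.} Let $f:Y\to T$ be a klt family over an affine curve and let $U\subset Y$ be the smooth locus of $f$, so that $U_t=Y_t^{\reg}$.

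\begin{lem}\label{semi}
Let $\mathcal{E}$ be one of the bundles $T_{U/T}^{\otimes a}\otimes\Omega_{U/T}^{\otimes b}$ or $\Omega^p_{U/T}$, and let $0\in T$.
\begin{itemize}
\item[(a)] For general $t\in T$ we have $h^0(U_t,\mathcal{E}|_{U_t})\leq h^0(U_0,\mathcal{E}|_{U_0})$. If equality holds, then every section on $U_0$ extends to $U$.
\item[(b)] Every form on $Y_0$ extends to a relative form on $U$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The variety $Y$ is normal and $Y\setminus U$ has codimension at least two. So the pushforward $\overline{\mathcal{E}}$ of $\mathcal{E}$ to $Y$ is coherent and reflexive, and $f_*\overline{\mathcal{E}}$ is locally free. A section vanishing on $U_t$ is divisible by a local parameter at $t$. Hence
\[f_*\overline{\mathcal{E}}\otimes k(t)\longrightarrow H^0(U_t,\mathcal{E}|_{U_t})\]
is injective for every $t$. For general $t$, the sheaf $\overline{\mathcal{E}}|_{Y_t}$ is reflexive and base change holds, so the map is bijective. Both assertions follow.

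(b) Forms on a klt variety extend to any resolution [GKKP11]. By Hodge symmetry and rationality of the singularities, $h^0(U_t,\Omega^p)=h^p(Y_t,\cO_{Y_t})$. The latter number is constant in a flat projective family with Du Bois fibers [DJ74], and klt singularities are Du Bois [KK10]. Now apply (a).
\end{proof}

\subsection{Extension of covers.} The following is an adaptation of the argument of [Sch71]; see also [KM92, Section 12].

\begin{lem}\label{cover}
Let $f:Y\to T$ be a klt family over a curve and let $0\in T$. Let $\pi_0:Z_0\to Y_0$ be a connected quasi-\'etale cover which is \'etale outside a closed subset $B\subset Y_0$ of codimension at least three. After replacing $T$ by an \'etale neighbourhood of $0$, the cover $\pi_0$ extends to a finite morphism $\pi:Z\to Y$ of klt families, quasi-\'etale on every fiber. If $\pi_0$ is Galois with group $\Gamma$, we may arrange that $\pi$ and all $\pi_t$ are too.
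\end{lem}

\begin{proof}
Let $s$ be a local parameter at $0$, let $Y_k\subset Y$ be defined by $s^{k+1}$, and let $j$ be the inclusion of $Y_0\setminus B$. The \'etale cover of $Y_0\setminus B$ extends uniquely to $Y_k\setminus B$. Let $\cA_k'$ be the corresponding sheaf of algebras and put $\cA_k=j_*\cA'_k$.

Since $Z_0$ is Cohen--Macaulay, $\pi_{0*}\cO_{Z_0}$ has depth at least three along $B$. Therefore $\cA_0=\pi_{0*}\cO_{Z_0}$ and $R^1j_*\cA_0'=0$. We get exact sequences
\[0\longrightarrow\cA_0\xrightarrow{\ s^k\ }\cA_k\longrightarrow\cA_{k-1}\longrightarrow0.\]
By induction, $\cA_k$ is coherent and flat over $\mathbb{C}[s]/(s^{k+1})$, and $\cA_k/s^k\cA_k=\cA_{k-1}$. In the Galois case these algebras carry compatible $\Gamma$-actions.

Grothendieck's existence theorem gives a finite $Y_{\mathbb{C}[[s]]}$-scheme, flat over $\mathbb{C}[[s]]$, with special fiber $Z_0$. Such objects, together with the group action, form a functor which is locally of finite presentation. By Artin approximation [Art69, Theorem 1.12], over an \'etale neighbourhood of $0$ there is a finite morphism $\pi:Z\to Y$ extending $\pi_0$, with $Z$ flat over $T$ and with the $\Gamma$-action.

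By the fiberwise criterion, $\pi$ is \'etale over the points of $Y_0\setminus B$. Shrinking $T$, we may assume that its branch locus meets each fiber in codimension at least three, and that all $Z_t$ are normal and connected. Then each $\pi_t$ is quasi-\'etale and $K_Z=\pi^*K_Y$, so $Z\to T$ is a klt family. In the Galois case, $\cO_Y\to(\pi_*\cO_Z)^\Gamma$ is a map of $T$-flat sheaves and an isomorphism modulo $s$. It is therefore an isomorphism after shrinking $T$. Taking invariants commutes with restriction to fibers, so $Y_t=Z_t/\Gamma$.
\end{proof}

\section{Constancy of the fundamental group}

Let $f:Y\to T$ be as in Theorem \ref{A}, with $T$ a curve, and let $U$ be the smooth locus of $f$. Fix $0\in T$ and let $R$ be the henselization of $\cO_{T,0}$.

\begin{lem}\label{hens}
The natural map $\pie(U_0)\to\pie(U_R)$ is an isomorphism.
\end{lem}

\begin{proof}
Consider a connected \'etale cover of $U_0$. The normalization of $Y_0$ in it is \'etale outside $\mathrm{Sing}\,Y_0$, which has codimension at least three. By Lemma \ref{cover} and purity, the cover extends to an \'etale cover of $U_R$. This proves injectivity.

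For surjectivity we must show that a connected \'etale cover of $U_R$ stays connected over $U_0$. The cover is defined over an \'etale neighbourhood of $0$, which we rename $T$. Let $Z\to Y$ be the normalization of $Y$ in it. This morphism is quasi-\'etale. By inversion of adjunction $(Y,Y_0)$ is plt near $Y_0$. Hence $(Z,Z_0)$ is plt near $Z_0$, and $Z_0$ is normal [KM98, 5.50, 5.20, 5.51].

The scheme $Z_R$ is connected and proper over the henselian ring $R$, so $Z_0$ is connected. Being normal, it is irreducible. Its open subset lying over $U_0$ is therefore connected.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{A}.} Any two points of $T$ lie in the image of a smooth connected curve, so we may assume that $T$ is a curve. Let $\overline{K}$ be an algebraic closure of $\mathbb{C}(T)$ containing $R$. We show that $\pie(U_{\overline{K}})\to\pie(U_R)$ is an isomorphism. With Lemma \ref{hens} this gives $\pie(U_0)\cong\pie(U_{\overline{K}})$, and the right hand side does not depend on $0$.

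Let $K'\subset\overline{K}$ be a finite extension of the fraction field of $R$, and let $R'$ be the normalization of $R$ in $K'$. Then $R'$ is again the henselization of a smooth curve at a point. Applying Lemma \ref{hens} to $R$ and $R'$, we obtain
\begin{equation}\label{eq}
\pie(U_{R'})\xrightarrow{\ \sim\ }\pie(U_R).
\end{equation}
So a connected \'etale cover of $U_R$ stays connected over $R'$. Since it is regular, it stays connected over $K'$. As $K'$ is arbitrary, it stays connected over $\overline{K}$. This proves surjectivity.

Conversely, an \'etale cover of $U_{\overline{K}}$ is defined over some $K'$. The divisor $U_0\subset U_{R'}$ is cut out by a uniformizer of $R'$. By Abhyankar's lemma, after enlarging $K'$ the cover is unramified along $U_0$. By purity it extends to an \'etale cover of $U_{R'}$ [SGA1, Expos\'e X], and by (\ref{eq}) it comes from $U_R$. This proves injectivity.\qed

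\section{Families of $K$-trivial varieties}

In this section we prove Theorems \ref{B} and \ref{C}. We begin with the upper bound, in which the fibers may be singular in codimension two.

\begin{prop}\label{upper}
Let $f:Y\to T$ be a klt family over a curve with $K$-trivial fibers, and let $0\in T$. Let $\mu:Y'\to Y_0$ be a birational morphism from a $K$-trivial variety $Y'$ which is smooth in codimension two. Then for all $t$ in a Zariski neighbourhood of $0$, the group $\Hol(Y_t)$ is conjugate to a subgroup of $\Hol(Y')$.
\end{prop}

\begin{proof}
We may replace $T$ by affine \'etale neighbourhoods of $0$ throughout.

\emph{Step 1: the cover.} Let $Z'\to Y'$ be a quasi-\'etale Galois cover, with group $\Gamma$, such that $\Hol(Z')=\Hol(Y')^\circ$. Let $Z_0$ be the normalization of $Y_0$ in the function field of $Z'$. The set $B=\mu(\mathrm{Sing}\,Y')$ has codimension at least three. Over $Y_0\setminus B$, the morphism $\mu$ is a resolution and $Z'\to Y'$ is \'etale. A resolution of a klt variety induces an isomorphism of fundamental groups [Tak03]. Hence $Z_0\to Y_0$ is \'etale outside $B$. By Lemma \ref{cover} it extends to a $\Gamma$-cover $\pi:Z\to Y$ of klt families. Each $Z_t$ is $K$-trivial.

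\emph{Step 2: the forms.} The varieties $Z'$ and $Z_0$ have the same forms, namely those of a common resolution [GKKP11]. By Lemma \ref{semi}(b), these extend to relative forms on the smooth locus of $Z\to T$. Averaging a linear splitting over $\Gamma$, we obtain a graded $\Gamma$-stable vector space $W$ of relative forms which maps isomorphically onto the space of forms on $Z_0$.

By Theorem \ref{ggk}, the degree $n$ part of $W$ is spanned by one form $\Omega$. After shrinking $T$, it is nonzero on each fiber. As $K_{Z_t}\equiv0$, it has no zeros on $Z_t^{\reg}$. So
\[M=W\oplus\mathbb{C}\,\Omega^{-1}\]
is a $\Gamma$-module of relative tensors, where $\gamma$ acts by $(\gamma^{-1})^*$.

Choose a section $z:T\to Z$ through a general point of $Z_0$. We may assume that $y(t)=\pi(z(t))$ is a smooth point of $Y_t$ for all $t$, and that $\mu$ is an isomorphism over $y(0)$. Trivialize the relative tangent bundle along $y$. This identifies $T_{y(t)}Y_t$, and the tangent space of $Z_t$ at each point over $y(t)$, with a fixed vector space $V$. Evaluation at $z(t)$ defines a morphism
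\[e:T\longrightarrow\mathrm{Hom}\Big(M,\ \bigwedge\nolimits^\bullet V^*\oplus\bigwedge\nolimits^nV\Big).\]
The reductive group $\GL(V)\times\Gamma$ acts on the target by $(g,\gamma)\cdot\phi=g\circ\phi\circ\gamma^{-1}$. Let $S_t$ be the stabilizer of $e(t)$ and let $P_t\subset\GL(V)$ be its projection, a closed subgroup.

\emph{Step 3: the stabilizers.} We claim that
\[\Hol(Y_t)\subset P_t\quad\text{for all }t,\qquad\text{and}\qquad P_0=\Hol(Y').\]
Let $g$ be the parallel transport along a loop in $Y_t^{\reg}$ based at $y(t)$. The loop lifts to a path from $z(t)$ to $\gamma^{-1}z(t)$ for some $\gamma\in\Gamma$. Each $m\in M$ is parallel on $Z_t^{\reg}$, so
\[g\big(m(z(t))\big)=m(\gamma^{-1}z(t))=(\gamma\cdot m)(z(t)).\]
Thus $(g,\gamma)\in S_t$, which proves the inclusion.

The same argument for $Z'\to Y'$ gives $\Hol(Y')\subset P_0$. Since the preimage of $(Y')^{\reg}$ in $Z'$ is connected, it also shows that for each $\gamma\in\Gamma$ there is $h\in\Hol(Y')$ with $(h,\gamma)\in S_0$. Now let $(g,\gamma)\in S_0$ be arbitrary and choose such an $h$. Then $h^{-1}g$ fixes $e(0)$. By Theorem \ref{ggk}(a) applied to $Z'$ and Lemma \ref{orbit}, it lies in $\Hol(Y')^\circ$. Hence $g\in\Hol(Y')$, and the claim follows.

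\emph{Step 4: conclusion.} By Lemma \ref{orbit}, the $\GL(V)$-orbit of $e(0)$ is closed. As $\Gamma$ is finite, so is its orbit under $\GL(V)\times\Gamma$. By Theorem \ref{luna}, $S_t$ is conjugate to a subgroup of $S_0$ for $t$ near $0$. Projecting to $\GL(V)$ and using Step 3 completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{B}.} (1) We may assume that $T$ is a curve. Let $0\in T$ be any point and let $t$ be very general. By Proposition \ref{upper} with $Y'=Y_0$, we may identify the tangent spaces so that $\Hol(Y_t)\subset\Hol(Y_0)$. For each tensor space $E=V^{\otimes a}\otimes(V^*)^{\otimes b}$ this gives
\[E^{\Hol(Y_0)}\subset E^{\Hol(Y_t)}.\]
There are only countably many pairs $(a,b)$. By Lemma \ref{semi}(a) and Theorem \ref{ggk}(a), the reverse inequality of dimensions holds for all of them. So the two reductive groups have the same invariant tensors, and they are equal. Thus every fiber has the holonomy group of a very general fiber.

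(2) Let $A_0\times Z_{1,0}\times\dots\times Z_{r,0}\to Y_0$ be the quasi-\'etale cover given by the decomposition theorem. By Lemma \ref{cover} it extends to a cover $Z\to Y$. We show that $Z$ is a product, by the argument used for stable varieties in [BHPS13].

For projective varieties $P$ and $Q$, the cotangent complex of $P\times Q$ is the direct sum of the pullbacks of $L_P$ and $L_Q$. By the K\"unneth formula, $\mathrm{Ext}^k(L_{P\times Q},\cO)$ equals
\[\bigoplus_{a+b=k}\mathrm{Ext}^a(L_P,\cO_P)\otimes H^b(\cO_Q)\ \oplus\bigoplus_{a+b=k}H^a(\cO_P)\otimes\mathrm{Ext}^b(L_Q,\cO_Q).\]
Suppose $H^0(T_Q)=H^1(\cO_Q)=0$. Then the map of deformation functors $\mathrm{Def}_P\times\mathrm{Def}_Q\to\mathrm{Def}_{P\times Q}$ is bijective on tangent spaces and injective on obstruction spaces. So it is smooth, and every formal deformation of $P\times Q$ is a product.

By Theorem \ref{ggk}(a), the $Z_{i,0}$ carry no nonzero vector fields or $1$-forms, so they satisfy the hypothesis on $Q$. Splitting them off one at a time, we see that the formal completion of $Z$ along $Z_0$ is a product of formal deformations of $A_0$ and the $Z_{i,0}$. Choose formal sections through smooth points of the factors. They embed each factor in the product, so each factor carries an ample line bundle. By Grothendieck's existence theorem and Artin approximation,
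\[Z\cong A\times_TZ_1\times_T\dots\times_TZ_r\]
over an \'etale neighbourhood of $0$, with flat projective factors.

Shrinking further, the factors have sections through their smooth loci. Then $A$ is an abelian scheme, and restricting to slices shows that each $Z_i\to T$ is a klt family with $K$-trivial fibers which are smooth in codimension two. By (1), $\Hol(Z_{i,t})$ is conjugate to $\Hol(Z_{i,0})$, which is $\SL_{n_i}$ or $\Sp_{n_i}$.\qed

\subsection{Proof of Theorem \ref{C}.} First note that $H^{\min}$ is well defined. The Iitaka fibration of a good minimal model is a klt family with terminal $K$-trivial fibers over a dense open subset of its base. By Theorem \ref{B} these fibers have the same holonomy group. For another good minimal model the general fibers are terminal and birational to these, so the group is unchanged.

By [HMX18, Theorem 1.2] every fiber $X_t$ has a good minimal model, so we may assume that $T$ is a curve. Let $Y\to T$ be the family given by Lemma \ref{mmp}. Its fibers are terminal. By Theorem \ref{A}, $\pi^{\min}(X_t)=\pie(Y_t^{\reg})$ is constant.

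Let $g:Y\to S$ be the contraction over $T$ defined by $K_Y$. Each fiber $S_t$ is an integral Cartier divisor on $S$, because $Y_t$ is integral and $g_*\cO_Y=\cO_S$. The morphism $g_t:Y_t\to S_t$ has connected fibers, and $K_{Y_t}$ is $\mathbb{Q}$-linearly equivalent to the pullback of an ample $\mathbb{Q}$-divisor. So the general fiber of $g_t$ is the general Iitaka fiber of $Y_t$.

Let $S^\circ\subset S$ be the set of points $x$ such that $S$ is smooth at $x$, the morphism $g$ is flat over $x$, and $g^{-1}(x)$ is klt and smooth in codimension two. This set is open; for the klt condition this is inversion of adjunction. It contains a general point $x$ of every $S_t$. Indeed, $S_t$ is smooth at $x$, hence so is $S$. The morphism $g_t$ is flat over $x$, hence so is $g$ by the fiberwise criterion. Finally $g^{-1}(x)$ is terminal, since $Y_t$ is.

Thus $g^{-1}(S^\circ)\to S^\circ$ satisfies the hypotheses of Theorem \ref{B}, and its fibers include the general Iitaka fiber of $Y_t$ for every $t$. Therefore $H^{\min}(X_t)$ is independent of $t$.\qed

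\end{document}
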